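\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{setup}[lemma]{Setup}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bir}{\mathrm{Bir}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Quadratic birational maps with small base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
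A quadratic birational map of $\P^n_\C$ is a birational self-map given by $n+1$ quadrics with no common factor. Its inverse has degree at most $2^{n-1}$, with equality exactly when the base locus is finite. We classify these extremal maps in every dimension. Each of them is triangular over a quadratic transformation of the plane, and together they form a dense open subset of a rational component, of dimension $\binom{n+3}{3}-2n$, of the space $\Bir_2(\P^n)$ of quadratic birational maps up to automorphisms of the target. As a consequence, a quadratic automorphism of $\C^n$ whose inverse has maximal degree is tame. In dimension four we treat all base loci and prove that $\Bir_2(\P^4)$ has exactly ten irreducible components, one more than previously reported.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
There is an easy way to build a birational map out of quadrics. Start with a quadratic transformation of the plane, and repeatedly add one variable together with one quadric that is linear in that variable. The resulting triangular system is inverted by successive substitutions. For general coefficients the base locus is finite and the degree of the inverse doubles at each step, reaching the largest possible value $2^{n-1}$ in $\P^n$. It is natural to ask whether any other quadratic map attains this value. We prove that none does.

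\subsection*{Previous works and context}
Quadratic transformations of the plane form an irreducible family (see \cite{CD}). Pan, Ronga and Vust \cite{PRV} classified those of $\P^3$ and found three irreducible components, exactly one of which has a general member with finite base locus. In $\P^4$, general base loci were described by Semple \cite{Semple}, and the maps with quadratic inverse are classified in $\P^4$ and $\P^5$ \cite{BV,PR}. For polar maps with finite base locus, Huh \cite{Huh} gave a classification in all dimensions and degrees.

The closest work to ours is that of Grassi and Massarenti \cite{GM}. They prove that the quadratic birational maps of $\P^4$ with finite base locus form an irreducible family. To our knowledge, the corresponding question was open for all $n\geq5$. They also state that $\Bir_2(\P^4)$ has nine irreducible components. We find ten, so we give a full proof that does not rely on \cite{GM}. Pencils of quadrics, de Jonqui\`eres nets and double lines also occur in their work. We have not compared the lists entry by entry, and we claim no novelty for the individual families in $\P^4$.

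Several of our tools come from earlier work. Factoring a birational map through a variety of minimal degree is the method of \cite{PRV}. It is applied to tri-linear maps in \cite[\S3]{BGS}, where a finite base locus is first shown to contain a point of contact. Maps that preserve the lines through a point are the stellar transformations of \cite{Pan}. Combining the Noether--Fano inequality with inversion of adjunction and multiplicity bounds is a technique from birational rigidity \cite{Corti,dFEM}; here we use the bound of Demailly and Pham \cite{DP}.

\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we define the \emph{rank} of a base point and collect the facts that we need on multiplicities. In \S\ref{sec:fact} we factor the maps that have a base point of rank one, or a linear space of codimension two in the base locus. Our main result, Theorem \ref{thm:finite}, is proved in \S\ref{sec:finite}. It classifies the quadratic birational maps of $\P^n$ with finite base locus for all $n\geq 3$, and Corollary \ref{cor:tame} applies it to polynomial automorphisms. In \S\ref{sec:dp} we study base loci in $\P^4$ by restriction to quartic del Pezzo surfaces. Finally, Theorem \ref{thm:ten} in \S\ref{sec:four} lists the ten components of $\Bir_2(\P^4)$.

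\section{Preliminaries}\label{sec:prelim}

\subsection{Quadratic birational maps}
We work over $\C$ and set $R=\C[x_0,\dots,x_n]$, with $n\geq2$. A \emph{system} is a subspace $W\subset R_2$ of dimension $n+1$. It defines a rational map $\phi_W:\P^n\dashrightarrow\P^n$, up to automorphisms of the target, and an ideal sheaf $\Ic_W$, whose zero scheme $Z_W$ is the \emph{base locus}. We call $W$ \emph{homaloidal} if $\phi_W$ is birational.

The homaloidal systems with no common factor form a locally closed subset $\Bir_2(\P^n)$ of the Grassmannian of systems \cite[Proposition B]{PRV}. We identify its irreducible components with their closures in the Grassmannian. Systems with a common factor also lie in the closure of $\Bir_2(\P^n)$, since $x_nR_1$ is the limit of $\langle x_0x_n+tx_1^2,\,x_1x_n,\dots,x_n^2\rangle$ as $t\to0$.

\begin{lemma}\label{lem:degree}
If $W$ is homaloidal, then $\deg\phi_W^{-1}\leq2^{n-1}$, with equality if and only if $Z_W$ is finite.
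\end{lemma}

\begin{proof}
The degree of $\phi_W^{-1}$ is the degree of the strict transform $\Gamma$ of a general line. The corresponding $n-1$ members of $W$ cut out the set $\Gamma\cup Z_W$. If $Z_W$ is finite, then $\Gamma$ is their complete intersection. Otherwise this set has a second irreducible component, and the degrees of the components add up to at most $2^{n-1}$ by B\'ezout's inequality.
\end{proof}

\subsection{The rank of a base point}
The \emph{rank} of $p\in Z_W$ is $\rho(p)=n-\dim T_pZ_W$, the dimension of the space of differentials at $p$ of the members of $W$. If $W$ is homaloidal then $\rho(p)\geq1$, because otherwise $\phi_W$ factors through the projection from $p$. We call $p$ \emph{simple} if $\rho(p)=n$.

By properness, the following conditions on $W$ are closed: having a base point of rank at most $r$; having a line of such points; and having a subscheme with a given Hilbert polynomial inside $Z_W$.

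\begin{setup}\label{setup}
Given a base point $p$ of rank $\rho$, we choose coordinates with $p=(1:0:\dots:0)$ and
$$W=\langle f_1,\dots,f_\rho\rangle\oplus W_0,\qquad f_i=x_0x_i+a_i,$$
where the $a_i$ and the members of $W_0$ are quadrics in $x_1,\dots,x_n$. In the space $\P^{n-1}$ of lines through $p$, we let $Z_0$ be the base locus of $W_0$ and put $A=\{x_1=\dots=x_\rho=0\}$.

A common zero of $a_1,\dots,a_\rho$ on $Z_0\cap A$ gives a line in $Z_W$. Hence, if $Z_W$ is finite, there is no such zero, and
\begin{equation}\label{eq:dimA}
\dim(Z_0\cap A)\leq\rho-1 .
\end{equation}
\end{setup}

\begin{lemma}\label{lem:simple}
If a homaloidal system $W$ has $s$ simple base points, then every homaloidal system close to $W$ has at least $s$ simple base points.
\end{lemma}

\begin{proof}
Take $n$ general members of $W$. They meet transversally at the $s$ simple points and at one point outside $Z_W$. In a nearby system these $s+1$ transversal intersections persist, and the last one stays outside the base locus. The map is \'etale at each of them that is not a base point, and takes the same value at all such points. A birational map cannot be \'etale at two points with the same image, so the first $s$ remain base points. They are simple by transversality.
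\end{proof}

\subsection{Multiplicities and log canonical thresholds}
Let $I$ be an $\mathfrak m$-primary ideal in the local ring of $\C^n$ at the origin. Write $e_j$ for the Samuel multiplicity of the restriction of $I$ to a general linear subspace of dimension $j$. Put $e_0=1$ and $\mu_j=e_j/e_{j-1}$. Teissier's inequalities \cite{Teissier} and the theorem of Demailly and Pham \cite{DP} state, respectively, that
\begin{equation}\label{eq:DP}
\mu_1\leq\mu_2\leq\dots\leq\mu_n,\qquad\qquad \lct(I)\geq\frac1{\mu_1}+\dots+\frac1{\mu_n},
\end{equation}
where $\lct$ is the log canonical threshold. The restriction of $I$ to a general hyperplane through the origin has invariants $\mu_1,\dots,\mu_{n-1}$.

\section{Factorization of quadratic birational maps}\label{sec:fact}

\subsection{Projection from a vertex}

\begin{lemma}\label{lem:triangular}
Let $W'\subset\C[x_r,\dots,x_n]_2$ have dimension $n+1-r$, and let
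$$W=W'\oplus\langle f_0,\dots,f_{r-1}\rangle,\qquad f_i=\sum_{j<r}x_jl_{ij}+a_i,$$
with $l_{ij},a_i\in\C[x_r,\dots,x_n]$. Then $W$ is homaloidal if and only if $W'$ is homaloidal on $\P^{n-r}$ and $\det(l_{ij})\neq0$.
\end{lemma}

\begin{proof}
The map $\phi_W$ lies over $\phi_{W'}$ with respect to linear projections of the source and the target. Between general fibers it is an affine map whose linear part is proportional to $(l_{ij})$.
\end{proof}

For $r=1$ we have $W=W'\oplus\langle x_0l+a\rangle$, and we call $W$ an \emph{extension} of $W'$ with \emph{vertex} $p=(1:0:\dots:0)$. A homaloidal system is an extension with vertex $p$ exactly when $\rho(p)=1$.

Suppose that $W$ is homaloidal and that $l$ and $a$ have no common zero on $Z_{W'}$. Solving for $x_0$ gives an isomorphism
\begin{equation}\label{eq:iso}
Z_W\setminus\{p\}\;\cong\;Z_{W'}\cap\{l\neq0\}.
\end{equation}
The rank of a point on the left exceeds that of its image by one. In particular, $p$ is the only base point of rank one.

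Let $\Bc$ be a closed irreducible family of systems on $\P^{n-1}$, invariant under changes of coordinates. We write $\St(\Bc)$ for the set of all extensions of its members, with arbitrary vertex. Such an extension is given by a point $p$, a member $W'$, and a point of the projective space of $I_p(2)/W'$. Thus $\St(\Bc)$ is closed and irreducible. If a general member of $\Bc$ is homaloidal with base locus of dimension at most one, then \eqref{eq:iso} applies to a general extension, which therefore determines $p$ and $W'$. In this case
\begin{equation}\label{eq:St}
\St(\Bc)\ \text{ is birational to }\ \Bc\times\P^{\binom{n+2}{2}-2}.
\end{equation}

\subsection{Factorization through a scroll}

\begin{lemma}\label{lem:scroll}
Let $n\geq3$. The homaloidal systems whose base locus contains a linear space $\Pi$ of codimension two have an irreducible closure $\Lc_n$, of dimension $n^2+2n-2$. For a general member, the base scheme is the disjoint union of $\Pi$ and $n$ simple points, and the inverse has degree $n$.
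\end{lemma}

\begin{proof}
The quadrics through $\Pi$ embed the blow-up of $\P^n$ along $\Pi$ as the scroll $\P(\Ec)$ of degree $n+1$, where $\Ec=\Oc_{\P^1}(1)^{n-1}\oplus\Oc_{\P^1}(2)$. Let $\Fc\subset\Ec$ be the subsheaf generated by $W\subset H^0(\Ec)$. If $\phi_W$ is dominant, then $\Fc$ has rank $n$, and the kernel of $W\otimes\Oc\to\Fc$ is $\Oc(-\deg\Fc)$. General fibers of the scroll then map isomorphically onto hyperplanes, of which $\deg\Fc$ pass through a general point.

Hence the homaloidal systems are the spaces $H^0(\Fc)$, where $\Fc\subset\Ec$ is globally generated of rank $n$ and degree one. They form a non-empty open subset of the Quot scheme of torsion quotients of $\Ec$ of length $n$, which is irreducible of dimension $n^2$. A general quotient corresponds to $n$ general points of the scroll, and these points are the base scheme of $W$ on it. The choice of $\Pi$ adds $2n-2$ parameters.

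Finally, $\Oc_{\P^n}(1)$ pulls back to the hyperplane class of the scroll minus a fiber. So the strict transform of a general line has degree $(n+1)-1$.
\end{proof}

\section{Birational maps with finite base locus}\label{sec:finite}

Our goal is to find a base point of rank one. We first find one of rank at most two.

\subsection{Existence of a base point of small rank}

\begin{proposition}\label{prop:two}
Let $n\geq3$, and let $W$ be homaloidal with finite base locus. Then some base point has rank at most two.
\end{proposition}

\begin{proof}
Put $c=(n+1)/2$. Let $\pi:X\to\P^n$ be a log resolution of $\Ic_W$, with $\Ic_W\Oc_X=\Oc_X(-\sum b_iE_i)$ and $K_{X/\P^n}=\sum k_iE_i$. If $M$ is the pull-back of a hyperplane by $\phi_W\circ\pi$, then
$$K_X+cM\equiv\sum(k_i-cb_i)E_i .$$
The left side has degree $c-(n+1)<0$ on the preimage of a general line. Therefore $k_i<cb_i$ for some $i$, and $\pi(E_i)$ is a base point $p$.

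Let $H$ be a general hyperplane through $p$. Since $k_i+1<cb_i+\ord_{E_i}H$, the pair $(\P^n,H+c\,\Ic_W)$ is not log canonical at $p$, and the same holds for a slightly smaller $c$. Inversion of adjunction \cite[Theorem 5.50]{KM} gives $\lct_p(\Ic_W|_H)<c$. By \eqref{eq:DP}, the invariants of $\Ic_W$ at $p$ satisfy
\begin{equation}\label{eq:NF}
\frac1{\mu_1}+\dots+\frac1{\mu_{n-1}}<\frac{n+1}2 .
\end{equation}

Let $\rho=\rho(p)$ and use Setup \ref{setup}. We have $\mu_j=1$ for $j\leq\rho$. As $n-1\geq c$, inequality \eqref{eq:NF} forces $2\rho\leq n$. Moreover $\mu_{\rho+1}=e_{\rho+1}\geq2$, so $\mu_j\geq2$ for all $j>\rho$.

By \eqref{eq:dimA}, a general linear space $L\ni p$ of dimension $n-\rho$ contains no line corresponding to a point of $Z_0\cap A$. Restrict $f_1,\dots,f_\rho$ and $n-2\rho$ general members of $W_0$ to $L$. Their initial forms at $p$ have no common non-trivial zero, so these functions generate an ideal of colength $2^{n-2\rho}$. Thus $e_{n-\rho}\leq2^{n-2\rho}$, and it follows that
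$$\mu_{\rho+1}=\dots=\mu_{n-\rho}=2 .$$

B\'ezout's theorem gives $e_n\leq2^n$, that is, $\mu_{n-\rho+1}\cdots\mu_n\leq4^\rho$. Since the $\mu_j$ are non-decreasing, $\mu_{n-\rho+1}\cdots\mu_{n-1}\leq4^{\rho-1}$. The inequality of arithmetic and geometric means now yields
$$\sum_{j=1}^{n-1}\frac1{\mu_j}\;\geq\;\rho+\frac{n-2\rho}2+\frac{\rho-1}4\;=\;\frac n2+\frac{\rho-1}4 .$$
Comparing with \eqref{eq:NF}, we get $\rho<3$.
\end{proof}

\subsection{From rank two to rank one}

\begin{proposition}\label{prop:one}
Let $n\geq3$, and let $W$ be homaloidal with finite base locus. Then some base point has rank one.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:two} we may assume that there is a base point $p$ of rank two. We use Setup \ref{setup} and consider the cubic form
$$G=x_1f_2-x_2f_1=x_1a_2-x_2a_1$$
on $\P^{n-1}$. The finiteness of $Z_W$ has two consequences.
\begin{enumerate}
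\item[(a)] At each $z\in Z_0\cap A$ we have $(a_1(z),a_2(z))\neq(0,0)$. So $\{G=0\}$ is smooth at $z$, with tangent hyperplane $H_z=\{a_2(z)x_1=a_1(z)x_2\}$.
\item[(b)] If $z\in Z_0\setminus A$ and $G(z)=0$, then the line $pz$ contains a base point other than $p$. So the set $\Phi$ of such points $z$ is finite.
\end{enumerate}

Let $\psi:\P^{n-1}\dashrightarrow\P^{n-2}$ be the map defined by $W_0$. Projection from $p$ followed by $\psi$ equals $\phi_W$ followed by a linear projection. Hence $\psi$ is dominant, the closure $C$ of a general fiber is an irreducible curve, and $\phi_W$ maps the cone over $C$ birationally onto a plane.

Let $\delta=\deg C$ and let $\widetilde C$ be the normalization of $C$. On $C$, all members of $W_0$ are multiples of a single quadric $q$. Its divisor on $\widetilde C$ has degree $2\delta$ and lies over $Z_0$. Since $\dim A=n-3$, the curve $C$ does not meet $A\setminus Z_0$.

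\smallskip
\emph{Step 1. If $\gamma\in\widetilde C$ lies over a point $z\in A$, then $\ord_\gamma G\leq\ord_\gamma q$.}

Take a common log resolution of $G$ and of the ideal of $Z_0$. Then $\psi$ becomes a morphism with general fiber $\widetilde C$. At $\gamma$, this fiber meets transversally a prime divisor $E$ that dominates $\P^{n-2}$, at a general point of $E$. Thus $\ord_\gamma G=\ord_EG$, and $\eta:=\ord_\gamma q>0$ is the order of the ideal of $Z_0$ along $E$.

Choose a general basis $q_1,\dots,q_{n-1}$ of $W_0$ and work in an affine chart around $z$. Then $\ord_Eq_1=\eta$, and the ratios $q_i/q_1$ with $i\geq2$ restrict to local coordinates on $E$ at $\gamma$. By (a), there are analytic coordinates $(G,y_1,\dots,y_{n-2})$ at $z$. Write
$$q_i=r_i(y_1,\dots,y_{n-2})+G\,h_i .$$
Suppose that $\ord_EG>\eta$. Then $\ord_Er_1=\eta$, and $r_i/r_1$ agrees with $q_i/q_1$ on $E$. Therefore $r_1,r_2/r_1,\dots,r_{n-1}/r_1$ have generically independent differentials. This is impossible for $n-1$ functions of $n-2$ variables.

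\smallskip
\emph{Step 2. The curve $C$ is a line, and $\ord_\gamma G\geq\ord_\gamma q$ for all $\gamma\in C$.}

On the cone over $C$, the map $\phi_W$ is $(X_1:X_2:X_3)=(f_1:f_2:q)$. For general $z\in C$ it sends the line $pz$ isomorphically onto the line
$$(x_2q)(z)\,X_1-(x_1q)(z)\,X_2+G(z)\,X_3=0 .$$
By birationality, a general point of the plane lies on this line for exactly one $z$. So the linear series spanned by $x_1q$, $x_2q$ and $G$ on $\widetilde C$ has moving part of degree one:
\begin{equation}\label{eq:moving}
3\delta-1=\sum_{\gamma\in\widetilde C}\min\{\ord_\gamma(x_1q),\ \ord_\gamma(x_2q),\ \ord_\gamma G\}.
\end{equation}
Each summand is at most $\ord_\gamma q$. This is clear away from $A$, and over $A$ it is Step 1. Hence $3\delta-1\leq2\delta$. So $\delta=1$, and each summand in \eqref{eq:moving} equals $\ord_\gamma q$.

\smallskip
\emph{Step 3. Conclusion.}

By Step 2, we have $C\cap Z_0\subset\Phi\cup A$. Suppose first that the general line $C$ misses $\Phi$. Then $q$ cuts a divisor $2z$ on $C$, with $z\in A$. As $G$ vanishes on this divisor, $C\subset H_z$. The lines $C$ cover $\P^{n-1}$, so $z$ is not fixed. By \eqref{eq:dimA}, it moves along an irreducible curve $B\subset Z_0\cap A$.

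The fibers through a general $z\in B$ form a family of dimension $n-3$, which is therefore dense among the lines through $z$ in $H_z\cong\P^{n-2}$. On the other hand, by (a) the map $z\mapsto H_z$ is a morphism from $B$ to the pencil of hyperplanes through $A$, of degree $2\deg B\geq2$. So a general point of $\P^{n-1}$ lies on two different lines contracted by $\psi$. This contradicts the irreducibility of $C$.

Therefore all the lines $C$ pass through a fixed point $z\in\Phi$. A general line through $z$ misses $A$ and the other points of $\Phi$, so $q$ cuts $2z$ on it. By Step 2, the cubic $G$ and all members of $W_0$ are singular at $z$.

Let $p'\neq p$ be the base point on the line $pz$. At $p'$ the members of $W_0$ have zero differential, and
$$0=dG=x_1\,df_2-x_2\,df_1,\qquad\text{with }(x_1,x_2)\neq(0,0).$$
Hence $\rho(p')=1$.
\end{proof}

\subsection{The classification}
Let $\Tc_2$ be the closure of $\Bir_2(\P^2)$. Its general member is the net of conics through three general points, so $\Tc_2$ is a rational variety of dimension $6$. For $n\geq3$, put $\Tc_n=\St(\Tc_{n-1})$.

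\begin{theorem}\label{thm:finite}
Let $n\geq3$ and let $W$ be a system on $\P^n$. The following are equivalent:
\begin{enumerate}
\item $W$ is homaloidal and $\deg\phi_W^{-1}=2^{n-1}$.
\item $W$ is homaloidal and $Z_W$ is finite.
\item In suitable coordinates,
$$W=N\oplus\langle f_0,\dots,f_{n-3}\rangle,\qquad f_i=x_i\,l_i(x_{i+1},\dots,x_n)+a_i(x_{i+1},\dots,x_n),$$
where $N\in\Bir_2(\P^2)$ is a net of conics in $x_{n-2},x_{n-1},x_n$, each $l_i$ is non-zero, and $l_i,a_i$ have no common zero on the base locus of $N\oplus\langle f_{i+1},\dots,f_{n-3}\rangle$ in $\P^{n-i-1}$.
\end{enumerate}
These systems form an irreducible open subset of $\Bir_2(\P^n)$. Its closure $\Tc_n$ is a rational irreducible component of dimension $\binom{n+3}{3}-2n$.
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma \ref{lem:degree}. The base locus of an extension $W'\oplus\langle x_0l+a\rangle$ is cut by one quadric on the cone over $Z_{W'}$. It is finite exactly when $Z_{W'}$ is finite and contains no common zero of $l$ and $a$. By Lemma \ref{lem:triangular} and induction, (3) implies (2). Conversely, a system satisfying (2) is an extension by Proposition \ref{prop:one}, and the same induction gives (3).

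Finiteness of the base locus is an open condition. By (3), this open subset of $\Bir_2(\P^n)$ is dense in the irreducible variety $\Tc_n$, which is thus a component. By \eqref{eq:St} it is rational, of dimension
$$6+\sum_{m=3}^n\left(\binom{m+2}2-2\right)=\binom{n+3}3-2n. \qedhere$$
\end{proof}

By \eqref{eq:iso}, a general member of $\Tc_n$ has $n+1$ base points: three simple ones, and one of each rank $1,\dots,n-2$.

Rusek conjectured that all quadratic polynomial automorphisms are tame \cite{Rusek}. We obtain the case in which the inverse has the largest possible degree.

\begin{corollary}\label{cor:tame}
Let $F$ be a quadratic polynomial automorphism of $\C^n$ with $\deg F^{-1}=2^{n-1}$. Then $F=\alpha\circ T\circ\beta$, with $\alpha,\beta$ affine and $T$ triangular. In particular, $F$ is tame.
\end{corollary}

\begin{proof}
For $n=2$ this follows from Jung's theorem. Let $n\geq3$. The system $W$ of $F$ contains $h^2$, where $\{h=0\}$ is the hyperplane at infinity. By Theorem \ref{thm:finite}, $W$ is an extension of a system $W'$ with finite base locus. The vertex lies on $\{h=0\}$, so $h^2\in W'$. After affine changes of coordinates in the source and the target, we get $F(x,y)=(x\,l(y)+a(y),\,F'(y))$ with $y\in\C^{n-1}$. The Jacobian of $F$ is a non-zero constant, hence so is $l$. Then $F'$ is an automorphism with system $W'$, and we conclude by induction.
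\end{proof}

\section{Base loci in dimension four}\label{sec:dp}

From now on $n=4$. We put $\Bc_1=\Tc_4$, $\Bc_2=\St(\Lc_3)$ and $\Bc_{10}=\Lc_4$. In this section we construct seven more families and show that they contain every homaloidal system with $\dim Z_W\leq1$ and no base point of rank one.

\subsection{Systems with a double line}\label{sub:double}
Let $\Bc_3$ be the closure of the set of homaloidal systems that have the form in Lemma \ref{lem:triangular} with $r=2$. Such a system is given by a line $\ell$, a net $W'\in\Tc_2$ of cones with vertex $\ell$, and a pencil in the $9$-dimensional space $I_\ell(2)/W'$.

For general choices, the differentials of the pencil along $\ell$ form a general $2\times3$ matrix of linear forms. So every point of $\ell$ has rank two, and the base locus has multiplicity two along $\ell$. Outside $\ell$ it consists of three simple points, one over each base point of $W'$. In particular $W$ determines $\ell$, and $\Bc_3$ is irreducible of dimension $6+6+14=26$.

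\subsection{Nets on quartic del Pezzo surfaces}
Let $S\subset\P^4$ be a complete intersection of two quadrics with at most rational double points, and let $H=-K_S$ be the hyperplane class. Let $F\neq0$ be an effective Cartier divisor on $S$, of degree $d$ and arithmetic genus $g$. Adjunction, Riemann--Roch and Serre duality give
\begin{equation}\label{eq:RR}
F^2=2g-2+d,\qquad\chi(\Oc_S(F))=d+g,\qquad h^1(\Oc_S(F))=h^0(\Oc_F(-1)).
\end{equation}
A \emph{marking} of a smooth $S$ is a presentation as the blow-up of five ordered points of $\P^2$. We write divisor classes as a degree followed by multiplicities, so that $H=(3;1^5)$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|l|c|l}
\hline
$i$&$(d,g)$&Class of $F$&General $F$&$(m_j)$&Net $|M|$\\
\hline\hline
4&$(5,1)$&$(5;2,2,2,2,2)$&elliptic quintic&none&$(1)$\\
5&$(4,0)$&$(4;2,2,2,1,1)$&rational normal quartic&$(1)$&$(2;1^3)$\\
6&$(3,-1)$&$(4;2,2,2,2,1)$&conic and disjoint line&$(1,1)$&$(2;1^3)$\\
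7&$(3,0)$&$(3;2,1,1,1,1)$&twisted cubic&$(2)$&$(3;2,1^4)$\\
8&$(2,-1)$&$(3;2,2,1,1,1)$&two disjoint lines&$(2,1)$&$(3;2,1^4)$\\
9&$(1,0)$&$(2;1,1,1,1,1)$&line&$(3,1)$&$(4;3,1^6)$\\
\hline
\end{tabular}
\medskip
\caption{The six types of configurations.}\label{tab:conf}
\end{table}

\begin{setup}\label{setup:conf}
Fix row $i$ of Table \ref{tab:conf}, with multiplicities $m_1,\dots,m_b$. A \emph{configuration of type $i$} consists of a marked smooth surface $S\subset\P^4$ as above, an effective divisor $F$ in the given class, and distinct points $p_1,\dots,p_b\in S$, such that
$$M=2H-F-\sum m_jE_j$$
has $h^0(M)=3$ on the blow-up of these points. The quadrics whose restrictions to $S$ come from $H^0(M)$ form a system $W$, which contains the pencil defining $S$. We let $\Bc_i$ be the closure of the set of these systems.
\end{setup}

\begin{proposition}\label{prop:families}
For $4\leq i\leq9$, the family $\Bc_i$ is irreducible of dimension $19+d+g+2b$, and its general member $W$ is homaloidal. The scheme $Z_W$ is the disjoint union of the smooth curve $F$ and of schemes supported at the $p_j$. The point $p_j$ is simple if $m_j=1$, and has rank two otherwise.
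\end{proposition}

\begin{proof}
Marked smooth surfaces in $\P^4$ form an irreducible variety of dimension $26$. On each of them the given class contains a smooth curve of the type listed, so $h^0(F)=d+g$ by \eqref{eq:RR}. For general points, $|M|$ is the net of a plane de Jonqui\`eres map, as shown in the last column of Table \ref{tab:conf}. It has $h^0(M)=3$ and no base points on the blow-up. Hence configurations form an irreducible variety of dimension $25+d+g+2b$.

Since $W$ contains the equations of $S$, the description of $Z_W$ follows. At $p_j$, the ideal $\Ic_W$ has the same integral closure as $\Ic_S+\mathfrak m^{m_j}$, so its multiplicity is $m_j^2$. By \cite[Proposition 4.4]{Fulton}, the number of points in a general fiber of $\phi_W$ is
$$16-(8d-\deg N_{F/\P^4})-\sum m_j^2=16-(3d+2-2g)-\sum m_j^2 .$$
This equals $1$ in every row.

Finally, $W$ determines $F$ and the $p_j$. Any pencil in $W$ close to that of $S$ defines a smooth surface $S'$ on which $F$ has the same class, and $\Ic_{S'}+\mathfrak m^{m_j}=\Ic_S+\mathfrak m^{m_j}$ at $p_j$. So it gives another configuration with the same system. Therefore the configurations giving $W$ form a family of dimension $\dim\mathrm{Gr}(2,W)=6$.
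\end{proof}

\begin{proposition}\label{prop:cover}
Let $W\in\Bir_2(\P^4)$. If $\dim Z_W\leq1$ and every base point has rank at least two, then $W\in\Bc_3\cup\dots\cup\Bc_9$.
\end{proposition}

\begin{proof}
\emph{Step 1. A general pencil.}
Locally, $Z_W$ lies on a smooth surface, where its ideal is principal outside finitely many points. So there is a finite set $\Sigma\subset Z_W$, meeting every irreducible component, such that $Z_W\setminus\Sigma$ is a local complete intersection of codimension three.

Let $u,v\in W$ be general. They have independent differentials at the points of $\Sigma$. They are also everywhere independent in the rank three bundle $\Ic_W/\Ic_W^2(2)$ on the curve $Z_W\setminus\Sigma$, because $W$ generates this bundle and dependence at a given point has codimension two.

By Bertini's theorem, the surface $S=\{u=v=0\}$ is smooth outside $Z_W$. It is also smooth at $\Sigma$, so its singularities are isolated. Hence $S$ is normal and irreducible, and $\phi_W$ maps it birationally onto a plane. A normal rational Gorenstein surface with ample anticanonical class has only rational double points \cite{HW}. The minimal resolution $\widetilde S$ is therefore obtained from $\P^2$ by five successive point blow-ups \cite[Chapter 8]{Dolgachev}.

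The ideal $\Ic_W\Oc_S$ is principal outside $\Sigma$. It is thus the product of $\Oc_S(-F)$, for an effective Cartier divisor $F$, and of an ideal that is trivial outside finitely many smooth points of $S$. Blow up its base points on $\widetilde S$, including the infinitely near ones, and call their multiplicities $m_1,\dots,m_b$. On the resulting surface $\widehat S$, the class $M=2H-F-\sum m_jE_j$ defines a birational morphism to $\P^2$. Here all divisors are total transforms.

\smallskip
\emph{Step 2. The numerical types.}
The equalities $K_{\widehat S}\cdot M=-3$ and $M^2=1$ read
$$\sum m_j=5-d,\qquad\sum m_j^2=13-3d+2g,$$
with $(d,g)=(0,1)$ if $F=0$. No partition of $5$ has sum of squares $15$, so $1\leq d\leq5$. If $d=1$, then $F$ is a line and $g=0$. If $d=2$, the Hodge index theorem gives $g\leq0$. Listing the partitions of $5-d$, we find exactly the six types in Table \ref{tab:conf} and the additional type $(d,g)=(2,-2)$ with multiplicities $(1,1,1)$.

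For $d=2$, the Cohen--Macaulay curve $F$ has negative genus. So it is either a pair of disjoint lines or a double line, with an exact sequence
\begin{equation}\label{eq:double}
0\to\Oc_\ell(-1-g)\to\Oc_F\to\Oc_\ell\to0 .
\end{equation}
Suppose that $g=-2$. The differentials of $W$ along $\ell$ lie in the kernel $\mathcal K$ of the surjection $\Ic_\ell/\Ic_\ell^2(2)=\Oc_\ell(1)^3\to\Oc_\ell(3)$. They generate $\mathcal K$, since all ranks are at least two. Being globally generated of degree zero, $\mathcal K$ is isomorphic to $\Oc_\ell^2$. Hence three independent members of $W$ are singular along $\ell$, and $W\in\Bc_3$. From now on we assume that the numerical type is in Table \ref{tab:conf}.

\smallskip
\emph{Step 3. We have $H^1(\Oc_S(F))=0$.}
For $d\leq2$ this follows from \eqref{eq:RR} and \eqref{eq:double}. For $d\geq3$, let $C\in|2H-F|$ be a general curve of the net on $S$. It is integral of degree $\delta=8-d\in\{3,4,5\}$. It spans a linear space of dimension at least $\delta-1$, because $S$ contains no plane quartic and its hyperplane sections have degree four.

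By \cite{GLP}, forms of degree at least $\delta+1-r$ cut complete linear series on an integral curve of degree $\delta$ spanning $\P^r$. Thus $H^0(\Oc_S(2))\to H^0(\Oc_C(2))$ is onto. Its cokernel is $H^1(\Oc_S(F))$, since $H^1(\Oc_S(2))=0$.

\smallskip
\emph{Step 4. Deformation.}
Sequences of $5+b$ point blow-ups of $\P^2$ are parametrized by a smooth irreducible variety, whose general point corresponds to distinct general points of the plane. The classes $H$, $2H$, $F$ and $M$ extend to the associated family of surfaces. They have no higher cohomology on $\widehat S$. Over a neighborhood of $\widehat S$, their spaces of sections therefore form vector bundles, and $\mathrm{Sym}^2H^0(H)\to H^0(2H)$ remains surjective.

Extend the basis $x_0,\dots,x_4$ of $H^0(H)$ and the equation of $F$ over such a neighborhood. The preimage of $H^0(M)\subset H^0(2H)$ in $R_2$ is then a family of systems containing $W$. Its general member comes from a smooth surface, a divisor with invariants $(d,g)$, and distinct points. It remains to check that this divisor has the class shown in Table \ref{tab:conf}, for some marking.

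The lattice $H^\perp$ is the negative of the root lattice $D_5$, and its Weyl group permutes the markings \cite[Chapter 8]{Dolgachev}. The vector $w=F-\frac d4H$ lies in $D_5^*=\Z^5\cup(\Z+\frac12)^5$, in a coset of $D_5$ determined by $d$. Its norm $d^2/4-F^2$ is $\frac54$, $2$, $3$ or $\frac{13}4$. Up to order and signs, $w$ is accordingly
$$(\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12),\qquad(1,1,0,0,0),\qquad(1,1,1,0,0),\qquad(\tfrac32,\tfrac12,\tfrac12,\tfrac12,\tfrac12).$$
The Weyl group acts by permutations and even sign changes, while an odd sign change moves a half-integral vector to another coset. Hence $(d,g)$ determines the orbit of $F$, and $W$ lies in the corresponding $\Bc_i$.
\end{proof}

\section{The algebraic set of quadratic birational maps in dimension four}\label{sec:four}

\begin{theorem}\label{thm:ten}
The set $\Bir_2(\P^4)$ has exactly ten irreducible components, namely $\Bc_1,\dots,\Bc_{10}$. Their dimensions and general members are described in Table \ref{tab:ten}.
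\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|c|c}
\hline
&Dim.&Base locus without its simple points&Simple points&$\deg\phi^{-1}$\\
\hline\hline
$\Bc_1$&27&two points, of ranks one and two&3&8\\
$\Bc_2$&26&conic with an embedded point of rank one&3&6\\
$\Bc_3$&26&double line&3&6\\
$\Bc_4$&25&elliptic quintic&0&3\\
$\Bc_5$&25&rational normal quartic&1&4\\
$\Bc_6$&25&conic and line&2&5\\
$\Bc_7$&24&twisted cubic, point of multiplicity $4$&0&5\\
$\Bc_8$&24&two lines, point of multiplicity $4$&1&6\\
$\Bc_9$&24&line, point of multiplicity $9$&1&7\\
$\Bc_{10}$&22&plane&4&4\\
\hline
\end{tabular}
\medskip
\caption{The components of $\Bir_2(\P^4)$. Multiplicities are Samuel multiplicities of $\Ic_W$.}\label{tab:ten}
\end{table}

\begin{proof}
The irreducibility of the families, their dimensions and their general base loci follow from \eqref{eq:iso}, \eqref{eq:St}, Lemma \ref{lem:scroll}, Theorem \ref{thm:finite}, \S\ref{sub:double} and Proposition \ref{prop:families}. In the first nine rows, the degree of the inverse is $8$ minus the degree of the base curve. We show that the ten families cover $\Bir_2(\P^4)$ and that none contains another.

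We first observe that $\Bc_5$ contains $I_{\Gamma\cup z}(2)$ for every rational normal quartic $\Gamma$ and every point $z\notin\Gamma$. Indeed, these systems form an irreducible family of dimension $21+4=\dim\Bc_5$, which contains the general member of $\Bc_5$.

Let $W\in\Bir_2(\P^4)$. By Proposition \ref{prop:cover}, only two cases remain.

\smallskip
\emph{Case 1. Some base point $p$ has rank one.}
Then $W$ is an extension of a homaloidal system on $\P^3$. By \cite{PRV}, the components of $\Bir_2(\P^3)$ are $\Tc_3$, $\Lc_3$, and the closure $\mathcal C$ of the systems of quadrics through a smooth conic and a general point. So it suffices to prove that $\St(\mathcal C)\subset\Bc_5$.

In suitable coordinates, a general $W\in\St(\mathcal C)$ consists of the members of
$$U=\langle x_1x_4,\ x_2x_4,\ x_3x_4,\ x_4^2,\ q,\ f\rangle,\qquad f=x_0l+a,$$
that vanish at a point $z$ with $x_4(z)\neq0$. Here $q$, $l$ and $a$ are general forms in $x_1,x_2,x_3$. The curve $\{q=f=0\}$ in $\{x_4=0\}$ is an integral quartic with a node at $p=(1:0:0:0:0)$. It is therefore the projection of a rational normal quartic $\Gamma$ from $(0:0:0:0:1)$.

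Let $\Gamma_t$ be the image of $\Gamma$ under $x_4\mapsto tx_4$. As $t\to0$, the space $I_{\Gamma_t}(2)$ tends to the span of the leading forms in $x_4$ of the quadrics through $\Gamma$. Such a leading form is a multiple of $x_4^2$, or a member of $\langle q,f\rangle$, or $x_4m$ with $m$ linear in $x_0,\dots,x_3$. In the last case $m(p)=0$, because $\Gamma$ has two points over $p$. The limit is thus contained in $U$, and equals $U$ by dimension. Hence $W=\lim I_{\Gamma_t\cup z}(2)$ lies in $\Bc_5$.

\smallskip
\emph{Case 2. All ranks are at least two, and $Z_W$ contains an irreducible surface $Y$.}
The tangent spaces of $Z_W$ have dimension at most two, so $Y$ is smooth. A general pencil in $W$ cuts out a quartic surface that contains $Y$ and the strict transform of a plane. Thus $\deg Y\leq3$. A cubic surface spanning $\P^4$ lies on only three independent quadrics, and a cubic surface in a hyperplane would give $W$ a common factor. If $Y$ is a plane, then $W\in\Bc_{10}$.

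Suppose that $Y$ is a smooth quadric. Then $I_Y(2)$ maps $\P^4$ birationally onto a smooth quadric in $\P^5$, and $\phi_W$ is obtained by projecting from a point of that quadric. Moving this point, we see that $W$ is a limit of systems of quadrics through $Y$ and a general point. These are all equivalent to
$$W_\infty=\langle x_0x_1,\dots,x_0x_4,\ q(x_1,\dots,x_4)\rangle,\qquad q\text{ of rank }4 .$$
On the other hand, at its simple point a general member of $\Bc_5$ has the form $\langle x_0x_1+a_1,\dots,x_0x_4+a_4,\,q\rangle$. The surface $\{q=0\}$ contains a smooth rational quartic in $\P^3$, namely a general projection of the base curve, so $q$ has rank $4$. Rescaling $x_0$ degenerates this system to $W_\infty$. Hence $W\in\Bc_5$.

\smallskip
\emph{There are no inclusions.}
Suppose that $\Bc_i\subset\Bc_j$ with $i\neq j$. Then $j\neq10$ by dimension. Also $i\neq10$ by Lemma \ref{lem:simple}, since the general members of the other families have at most three simple points.
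\begin{itemize}
\item Let $j\in\{1,2\}$. Every member of $\Bc_j$ has a base point of rank at most one, so $i\in\{1,2\}$. By dimension, $(i,j)=(2,1)$. A general member of $\Bc_2$ is an extension in only one way, so this would give $\Lc_3\subset\Tc_3$. But every member of $\Tc_3$ has a base point of rank at most one, while a general member of $\Lc_3$ has none.
\item Let $j=3$. If $i\leq2$, the dimensions force $\Bc_2=\Bc_3$, which the previous case excludes. Every member of $\Bc_3$ has a line of base points of rank at most two. This fails for the general members of $\Bc_4,\dots,\Bc_9$.
\item Let $4\leq j\leq9$. Then $4\leq i\leq9$ by dimension. Write $d_i,d_j$ for the degrees in Table \ref{tab:conf}. The base scheme of every member of $\Bc_j$ contains a curve of degree $d_j$, so $d_i\geq d_j$. If $\dim\Bc_i=\dim\Bc_j$, then the families coincide and $d_i=d_j$, which does not occur. The only remaining possibility is $(i,j)=(7,6)$. But the base locus of every member of $\Bc_6$ contains a line, and that of a general member of $\Bc_7$ does not.\qedhere
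\end{itemize}
\end{proof}

\end{document}
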